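# Specializations of the equivariant $K$-homology of affine Grassmannians of orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brahma, Ikeda and Shimozono realize the equivariant $K$-homology of the affine Grassmannians of types B and D by symmetric functions, for generic equivariant parameters. We determine exactly over which coefficient rings this realization remains faithful. We compute its kernel over every integral domain, in any characteristic, and over every ring containing $1/2$. For the spin groups over a domain, the kernel is generated by at most three linear relations among Pieri classes. We also extend the realization to the torus with loop rotation, and prove that each closed Schubert function is a finite, sign-alternating combination of type $\mathrm D_\infty$ functions. Together with a homology analogue, these results prove all three conjectures of Brahma, Ikeda and Shimozono.

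## 1. Introduction

The aim of this paper is to extend the main theorem of Brahma, Ikeda and Shimozono [BIS] from generic equivariant parameters to arbitrary ones.

Equivariant symmetric-function models for affine Grassmannians were constructed in type A in [LS, ISY], in type C in [IIS], and in types B and D in [BIS]. In the orthogonal types, specializing the parameters can make the functions linearly dependent. One specialization is examined in [BIS], the non-equivariant one. It is shown there to be faithful in type B. In type D its kernel is conjectured to be generated by the difference of the twin Pieri classes. The corresponding question in homology goes back to Pon [Po, Conjecture 2.8].

Our starting point is Bott's use of the quadric as a generating variety [Bo]; see [Cl] for $K$-theory. It leads to a group of elements of norm one. This group is in the spirit of the centralizer models of [BFM, ISY, IIS] and of the blown-up spectral covers in [HN]. We compute the kernels by combining a flatness argument with a form of Hilbert's Theorem 90 for this group.

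### 1.1. Affine double $gq$- and $gd$-functions over an arbitrary ring

Let $G$ be the adjoint group of type $\mathrm B_n$ ($n\ge2$) or $\mathrm D_n$ ($n\ge4$), and put $N=2n+1$ or $2n$ accordingly. We use the root data of [BIS]. Set
$$x_i=e^{a_i},\qquad z_i=x_i+x_i^{-1},\qquad R=\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}].$$
The lattices $Q^\vee\subset\mathbb Z^n\subset P^\vee$ of $\mathrm{Spin}_N$, $\mathrm{SO}_N$ and $G$ determine subalgebras
$$L^{\rm sc}\subset L\subset L^{\rm ad}=R\otimes_{R(T)}K^T_*(\mathrm{Gr}_G).$$
In type B we have $L=L^{\rm ad}$.

Let $A$ be a commutative $R$-algebra. A subscript $A$ denotes extension of scalars, and $\hat\Lambda_A$ is the completed ring of symmetric functions in $y$ over $A$. The functions $gq^{(n)}_w$ and $gd^{(n)}_w$ of [BIS], both written $gx_w^{(n)}$, give an algebra homomorphism
$$\Psi_A:L_A\to\hat\Lambda_A,\qquad \mathscr I_w\mapsto gx^{(n)}_w,\quad \mathscr O_w\mapsto\widetilde{gx}^{(n)}_w .$$
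Its extension to $L_A^{\rm ad}$ in type D involves square roots, and in that case we always assume $1/2\in A$.

The *Pieri module* $\mathcal P\subset L^{\rm sc}$ is the span of $1$ and the $2n-1$ Schubert classes indexed by Pieri factors. Put $d_-=\prod_i(1+x_i)$. Put $d_+=\prod_i(1-x_i)$ in type D and $d_+=1$ in type B. In terms of the fixed-point classes $t_\lambda$, define
$$\xi_\pm=\pm\frac{d_\pm}{8}\sum_{i=1}^n\frac{x_i\pm1}{x_i\mp1}\cdot\frac{t_{\varepsilon_i}-t_{-\varepsilon_i}}{\prod_{j\ne i}(z_i-z_j)}.\tag{1.1}$$
We will see that $\xi_\pm\in L[1/2]$.

**Main Theorem** (Theorems 3.5, 4.1 and 4.2). *Let $A$ be a commutative $R$-algebra.*

1. *The map $\Psi_A$ is injective on $L^{\rm sc}_A$ if and only if $d_+d_-$ is a non-zero-divisor in $A$. It is injective on $L_A$ if and only if $\prod_i(1-x_i^2)$ is a non-zero-divisor.*

2. *If $A$ is a domain, the kernel of $\Psi_A$ on $L_A^{\rm sc}$ is generated by $\mathcal P_A\cap\ker\Psi_A$. This module is free, of the following rank.*

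| Values among $\pm1$ taken by the $x_i$ | neither | only $1$ | only $-1$ | both |
|---|---|---|---|---|
| Type B | 0 | 0 | 1 | 2 |
| Type D | 0 | 1 | 1 | 3 |

*In characteristic $2$, use the column "neither", "only $-1$" or "both" according as none, exactly one, or at least two of the $x_i$ equal $1$.*

3. *Suppose $1/2\in A$. Let $\mathfrak m\subset L^{\rm ad}_A$ be the ideal of elements whose image has zero constant term. The kernel of $\Psi_A$ on $L^{\rm ad}_A$ is $\bigcap_{r\ge1}(\mathfrak K+\mathfrak m^r)$, where*
$$\mathfrak K=\sum_{j,k\ge0}\operatorname{Ann}_A(d_+^jd_-^k)\,\xi_+^j\xi_-^k\,L_A^{\rm ad}.$$

Theorems 3.4, 3.7 and 4.1 give the versions of (1) and (2) for the remaining forms of the group. The Main Theorem of [BIS] is the case $A=\mathbb Q\otimes R$. The case $A=\mathbb Z$, $x_i=1$ of (2) recovers [BIS, Theorem 5.8] in type B and proves [BIS, Conjecture 5.9] in type D.

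The domain hypothesis in (2) cannot be removed. Without it there is no bound on the degrees of the relations needed (Example 4.3).

### 1.2. Relation to the $\mathrm D_\infty$ case for all classes

For small $w$, the functions $gx^{(n)}_w$ are expressed in [BIS] through the functions $gd_\lambda$ of Nakagawa and Naruse [NN]. Theorem 5.1 gives a finite, sign-alternating expansion of $\widetilde{gx}^{(n)}_w$ for every $w\in W^0_{\rm af}$. It holds equivariantly and with loop rotation, and it implies [BIS, Conjecture C.1].

The idea of obtaining such positivity from an embedding of Grassmannians is due to Lam [La] in homology; see also [LS]. The signs come from the theorems of Brion [Br] and Anderson–Griffeth–Miller [AGM].

### 1.3. Future problems

A reduced ring embeds in a product of domains, and a ring without $2$-torsion embeds in $A[1/2]$. So our results determine the kernel for these rings too. For non-reduced rings with $2$-torsion we decide injectivity, but we do not describe the kernel.

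### 1.4. Organization

In §2 we construct the norm. Domains are treated in §3 and arbitrary rings in §4. The expansion theorem is proved in §5. Appendix A treats homology.

## 2. Torus-equivariant $K$-homology and the Pieri classes

### 2.1. Algebraic construction

Let $F=\operatorname{Frac}R$. The group $\widetilde W_{\rm af}=P^\vee\rtimes W$ acts on $F[P^\vee]=\bigoplus Ft_\lambda$. Translations act by multiplication, and $u(ct_\lambda)=u(c)t_{u\lambda}$ for $u\in W$. With $\alpha_0=-\theta$, put
$$T_i=(1-e^{\alpha_i})^{-1}(s_i-1),\qquad D_i=T_i+1.$$

We use the following description ([LSS], [ISY], [BIS, §2.2]). The algebra $L^{\rm ad}$ is a subring of $F[P^\vee]$, stable under $\widetilde W_{\rm af}$ and the $T_i$. It has $R$-bases $\mathscr I_w=T_w(1)$ and $\mathscr O_w=D_w(1)$, for $w\in\widetilde W_{\rm af}^0$.

Each basis element is supported on one coset of $Q^\vee$. Hence $L=L^{\rm sc}\oplus t_{\varepsilon_1}L^{\rm sc}$. In type D also $L^{\rm ad}=L\oplus t_\lambda L$ for any $\lambda\in\{\pm\frac12\}^n$.

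Let $x$ be a variable, and let a bar denote the substitution $x\mapsto x^{-1}$. Put
$$\mathsf f=\prod_j\bigl(1+(x-1)y_j\bigr)=\sum_{r\ge0}e_r(y)(x-1)^r,\qquad \Omega(x)=\mathsf f/\bar{\mathsf f}.$$
The map $\Psi$ of [BIS] is the restriction of the $F$-algebra map $t_\lambda\mapsto\prod_i\Omega(x_i)^{\lambda_i}$.

For $\nu\in\{\pm\varepsilon_i\}$, let $v_\nu\in W$ be the shortest element with $v_\nu\varepsilon_1=\nu$. Let $M\subset L$ be the span of the $2n$ Schubert classes $m_\nu=T_{v_\nu}(t_{\varepsilon_1})$.

Since $T_2,\dots,T_n$ kill $t_{\varepsilon_1}$, the module $M$ is stable under $T_1,\dots,T_n$, and hence under $W$. The Pieri factors are the elements $\pi_1v_\nu\pi_1^{-1}\neq1$, where $\pi_1=t_{\varepsilon_1}u_1$ is the length-zero involution of [BIS], with $u_1\in W$. Therefore
$$\mathcal P=\pi_1(M)=t_{\varepsilon_1}M.\tag{2.1}$$

**Lemma 2.1.** *The $R$-algebra $L$ is generated by $M$.*

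*Proof.* The subalgebra generated by $M$ contains all $t_{\pm\varepsilon_i}$ and is $W$-stable. It is stable under $T_1,\dots,T_n$ by the Leibniz rule $T_i(ab)=T_i(a)b+s_i(a)T_i(b)$. Hence it is stable under $\pi_1$ and under $T_0=\pi_1T_1\pi_1^{-1}$. So it contains $T_w(1)$ for every $w\in\mathbb Z^n\rtimes W$. ∎

### 2.2. The dual of $M$

Put
$$z=x+\bar x,\qquad\Delta=x-\bar x,\qquad P=\prod_i(x-x_i),\qquad p=\prod_i(z-z_i).$$
Then $\Delta^2=z^2-4$, and $P\bar P$ is a unit multiple of $p$. Let $\gamma=x+1$ in type B and $\gamma=\Delta$ in type D.

Evaluation at the points $x_i^{\pm1}$ identifies $F[x^{\pm1}]/(p)$ with $F^{2n}$. We pair this algebra with $M_F$ by $\langle t_{\pm\varepsilon_i},\phi\rangle=\phi(x_i^{\pm1})$. Write $\mathbf 1$ for its identity, and define
$$\Pi=P/\gamma,\qquad E=R[x^{\pm1}]\mathbf 1+R[x^{\pm1}]\Pi\ \subset\ F[x^{\pm1}]/(p).$$

**Proposition 2.2.** *The pairing identifies $E$ with $\operatorname{Hom}_R(M,R)$. The elements $x^j\mathbf 1$ and $x^j\Pi$, $0\le j<n$, form an $R$-basis of $E$. As an $R[x^{\pm1}]$-module, $E$ has the defining relations*
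$$\gamma\Pi=P\mathbf 1,\qquad\bar P\,\Pi=0.\tag{2.2}$$

*Proof.* Let $W$ act on coefficients. Then $T_iP=0$ for $1\le i<n$. Also $s_nP\equiv e^{-\alpha_n}P\pmod\gamma$. To see this, put $x=-1$ in the factor $x-x_n$ in type B, and put $x^2=1$ in $(x-x_{n-1})(x-x_n)$ in type D. Thus $T_nP\equiv e^{-\alpha_n}P\pmod\gamma$.

By the Leibniz rule, the ideal $(\gamma,P)$ is stable under $T_1,\dots,T_n$. So $E$ is stable under these operators and under $W$. We have $\langle t_{\varepsilon_1},E\rangle\subset R$ and
$$\langle T_im,\phi\rangle=T_i\langle m,s_i\phi\rangle+\langle m,T_i\phi\rangle .$$
Hence $\langle M,E\rangle\subset R$.

Order the indices as $\varepsilon_1<\dots<\varepsilon_n<-\varepsilon_n<\dots<-\varepsilon_1$. The class $m_\nu$ involves only $t_{\nu'}$ with $\nu'\le\nu$. Its coefficient of $t_\nu$ is $1/c_\nu$, where $c_\nu$ is the product of $1-e^\beta$ over the positive roots $\beta$ with $\langle\nu,\beta\rangle<0$. These roots are:

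- for $\nu=\varepsilon_i$, the roots $a_j-a_i$ with $j<i$;
- for $\nu=-\varepsilon_i$, the roots $a_i+a_j$ with $j\ne i$, the roots $a_i-a_j$ with $j>i$, and in type B also $a_i$.

Consider the elements of $E$
$$\phi_{\varepsilon_i}=\prod_{j<i}(x-x_j),\qquad\phi_{-\varepsilon_i}=\Pi\prod_{j>i}(x-x_j^{-1}).$$
Each $\phi_\nu$ vanishes at the points before $\nu$, and its value at $\nu$ is a unit multiple of $c_\nu$. So the matrix $(\langle m_\nu,\phi_{\nu'}\rangle)$ is triangular and invertible over $R$. This proves the first assertion.

The module defined by (2.2) is spanned over $R$ by the $2n$ elements listed. It surjects onto the free module $E$ of rank $2n$, so the surjection is an isomorphism. ∎

### 2.3. The norm

Let $C=R[z]/(p)\subset E$ and $\operatorname{Tr}\phi=\phi+\bar\phi$. For $f\in R[x^{\pm1}]$ we have $\operatorname{Tr}(f/\Delta)=(f-\bar f)/\Delta\in R[z]$. Since $\gamma$ divides $\Delta$, this gives $\operatorname{Tr}E\subset C$.

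Moreover $\Pi\bar\Pi=0$, so $\Pi^2=\operatorname{Tr}(\Pi)\Pi$. Thus $E$ is a ring stable under the bar. The formula
$$(f+u\Pi)\overline{(f+u\Pi)}=f\bar f+\operatorname{Tr}(\bar fu\Pi)$$
shows that $\operatorname{Nm}(\phi)=\phi\bar\phi$ defines a map $\operatorname{Nm}:E\to C$.

In bases, $\operatorname{Nm}$ consists of $n$ quadratic forms over $R$. It therefore extends to $E_S\to C_S$ for every $R$-algebra $S$. The identities
$$\operatorname{Nm}(\phi\phi')=\operatorname{Nm}(\phi)\operatorname{Nm}(\phi'),\qquad\operatorname{Nm}(f\mathbf 1)=f\bar f,\qquad\phi\bar\phi=\operatorname{Nm}(\phi)\mathbf 1$$
persist, since they are polynomial identities valid over $F$.

We regard $E$ as the affine space $\operatorname{Spec}\operatorname{Sym}M$. Let $\omega\in M\otimes E\subset E_L$ be the identity tensor. Its value at $x_i^{\pm1}$ is $t_{\pm\varepsilon_i}$. Checking over $F$ gives
$$\operatorname{Nm}(\omega)=1,\qquad\Psi(\omega)=\Omega(x)\mathbf 1.\tag{2.3}$$
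By Lemma 2.1, the second identity shows that $\Psi(L)\subset\hat\Lambda_R$. So $\Psi_A$ is defined for every $A$.

## 3. Specialization to an integral domain

In this section $A$ is a domain with fraction field $\Bbbk$. We find the linear relations first, and then show that they generate the kernel.

### 3.1. Linear relations

In $\Bbbk[x^{\pm1}]$ put
$$g=\gcd(\Delta,P),\qquad g_0=\gcd(\gamma,P),$$
normalized as monic divisors of $x^2-1$. Both divide $P$ and $\bar P$ in $A[x^{\pm1}]$. In every characteristic,
$$g/g_0\in\{1,x-1\},\qquad\gcd(z^2-4,p)=\pm g\bar g\quad\text{in }\Bbbk[z].\tag{3.1}$$
The second formula holds because, for $\zeta=\pm1$, we have $z_i=2\zeta$ exactly when $x_i=\zeta$.

By (2.2) there is a surjection
$$\chi:E_A\to A[x^{\pm1}]/(g)\oplus A[x^{\pm1}]/(g_0),\qquad f\mathbf 1+u\Pi\mapsto(f,u).$$
By Proposition 2.2, its kernel $E'$ is a free direct summand of rank $2n-\deg g-\deg g_0$.

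**Lemma 3.1.**

1. *The annihilator of $\mathbf 1\in E_\Bbbk$ is generated by $\mu=P\bar P/g_0$, and $E'_\Bbbk=\Delta\,\Bbbk[x^{\pm1}]\mathbf 1$.*
2. *An element $c+m\in A\oplus M_A$ lies in $\ker\Psi_A$ if and only if $\langle m,E'\rangle=0$ and $c=-\langle m,\mathbf 1\rangle$.*

*Proof.* By (2.2), the quotient $E_\Bbbk/\Bbbk[x^{\pm1}]\mathbf 1$ is $\Bbbk[x^{\pm1}]/(g_0)$. Also $\mu\mathbf 1=(\gamma/g_0)\bar P\Pi=0$. Counting dimensions gives $\Bbbk[x^{\pm1}]\mathbf 1\cong\Bbbk[x^{\pm1}]/(\mu)$, and $E'_\Bbbk$ is the ideal of this ring generated by $g$.

For (1) it remains to see that $\gcd(\Delta,\mu)=g$. We know that $g\mid\mu$, and that $\mu$ and $P$ have the same roots among $\pm1$. This settles every case except characteristic $2$ with exactly one $x_i=1$. In that case $g=g_0=x-1$ and $1$ is a simple root of $\mu$.

The coefficients of $\Omega(x)-1$ are divisible by $\Delta$, and the coefficient of $y_1^{j+1}$ is $\Delta(1-\bar x)^j$. So the coefficients of $(\Omega(x)-1)\mathbf 1$ span $E'_\Bbbk$. Now (2) follows from (2.3). ∎

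Let $U$ be the closed subscheme of the affine space $\mathbf 1+E'$ defined by $\operatorname{Nm}=1$.

### 3.2. Flatness

**Lemma 3.2.** *The coordinate ring $A[U]$ is flat over $A$.*

*Proof.* For a Laurent polynomial $h$ over any ring,
$$(1+\Delta h)\overline{(1+\Delta h)}=1+(z^2-4)\,r(h),\qquad r(h)=\frac{h-\bar h}{\Delta}-h\bar h,\tag{3.2}$$
and $r(h)$ is a polynomial in $z$. By Lemma 3.1 and (3.1), $\operatorname{Nm}$ maps $\mathbf 1+E'$ into $1+g\bar g\,C_A$ after extension to $\Bbbk$. It then does so over $A$, because $C_A/(g\bar g)$ is free.

Thus $U$ is defined by $n-\deg g$ equations in $\mathbf 1+E'$. A scheme defined by $c$ equations in an affine space is flat if all its fibres have codimension $c$ [St, Tag 00SW]. We check this over an algebraically closed field $\kappa$ with a map $A\to\kappa$.

The module $E'=E_A\cap E'_\Bbbk$ is closed under multiplication. So the units of $E_\kappa$ lying in $\mathbf 1+E'_\kappa$ form an algebraic group, open in $\mathbf 1+E'_\kappa$. The norm is a homomorphism, with kernel $U_\kappa$, from this group to the group of units in $1+g\bar g\,C_\kappa$. The latter has dimension $n-\deg g$. It suffices to prove that the homomorphism is surjective.

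Take such a unit and lift it to $u\in\kappa[z]$. Every linear polynomial in $z$ is a norm, since constants are squares and $(x-c)(\bar x-c)=-c(z-c-c^{-1})$. Hence $u=f\bar f$ with $f\in\kappa[x^{\pm1}]$. After multiplying $f$ by one of $\pm1,\pm x$, we can arrange that $f\equiv1\pmod g$:

- If $g$ has simple roots, this follows from $f(\zeta)^2=1$ at each root $\zeta$.
- Otherwise $\kappa$ has characteristic $2$ and $g=x^2-1=xz$. Write $f=f_0(z)+f_1(z)x$. Then $(f_0+f_1)^2+zf_0f_1\equiv1\pmod{z^2}$. Thus $f_0(0)+f_1(0)=1$ and $f_0(0)f_1(0)=0$. So $f\equiv1$ or $f\equiv x\pmod g$, and $x^2\equiv1$.

Now $f\mathbf 1$ lies in $\mathbf 1+E'_\kappa$ and has norm $u$. ∎

### 3.3. The kernel for $\mathrm{SO}_N$

**Lemma 3.3.** *Let $S$ be a $\Bbbk$-algebra and $\phi\in U(S)$. There are a ring extension $S\subset S'$ and a unit $f$ of $S'[x^{\pm1}]/(p)$ such that $\phi=(f/\bar f)\mathbf 1$.*

*Proof.* By Lemma 3.1, $\phi=(1+\Delta h)\mathbf 1$ with $h\in S[x^{\pm1}]$. By (3.1) and (3.2), the polynomial $p_1=p/(g\bar g)$ divides $r(h)$. Note that $\mu$ divides $\Delta\,(g/g_0)\,p_1$. We first arrange that
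$$\Delta\,r(h)\,\mathbf 1=0.\tag{3.3}$$

This already holds if $g=g_0$. Otherwise $g/g_0=x-1$, and for $c\in S$ we may replace $h$ by $h'=h+c(x-1)p_1$ without changing $\phi$. We have
$$r(h')=r(h)+cp_1-cp_1\operatorname{Tr}\bigl((x-1)\bar h\bigr)+c^2(z-2)p_1^2 .$$
The trace vanishes at $x=1$, so it is divisible by $z-2$. Choose $c=-(r(h)/p_1)|_{z=2}$. Then $(z-2)p_1$ divides $r(h')$, and (3.3) holds for $h'$.

Let $s$ be a variable and put $f=1+(x+s)h$. Direct expansion gives
$$(1+\Delta h)\bar f=f-(\bar x+s)\Delta\,r(h).$$
Hence $\bar f\phi=f\mathbf 1$ by (3.3).

Let $D\in S[s]$ be the determinant of multiplication by $f$ modulo $p$. At a geometric point of $S$, it is the product of the polynomials $1+\zeta h(\zeta)+sh(\zeta)$ over the zeros $x=\zeta$ of $p$. None of these polynomials is zero. So the coefficients of every power of $D$ generate the unit ideal of $S$. It follows that $S$ embeds in $S'=S[s,1/D]$, over which $f$ is a unit modulo $p$. ∎

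**Theorem 3.4.** *The kernel of $\Psi_A$ on $L_A$ is generated by the $\deg g+\deg g_0$ coordinates of $\chi(\omega)-(1,0)$. The image is isomorphic to $A[U]$.*

*Proof.* Let $I$ be the ideal generated by these coordinates. By Lemma 2.1, (2.3) and Lemma 3.1 we have homomorphisms
$$A[U]\twoheadrightarrow L_A/I\longrightarrow\hat\Lambda_A .$$
The composite is evaluation at $\Omega(x)\mathbf 1$. We must show that it is injective. By Lemma 3.2 we may assume $A=\Bbbk$.

Let $\Phi$ be a polynomial function on $E_\Bbbk$ with $\Phi(\Omega(x)\mathbf 1)=0$. Let $f_c=\sum_{j=0}^{2n-1}c_j(x-1)^j$ be the generic element of $\Bbbk[x^{\pm1}]/(p)$. Then $\Phi((f_c/\bar f_c)\mathbf 1)$ is a regular function on the open set where $f_c$ is a unit, and it is invariant under scaling of $c$.

On restricting to $y_1,\dots,y_{2n-1}$, the series $\mathsf f$ becomes $f_c$ with $c=(1,e_1,\dots,e_{2n-1})$. The $e_j$ are algebraically independent, so $\Phi((f_c/\bar f_c)\mathbf 1)$ is identically zero. Lemma 3.3, applied to $S=\Bbbk[U]$ and its tautological point, now gives $\Phi=0$ in $\Bbbk[U]$. ∎

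For $A=R$ we have $g=g_0=1$, and the theorem gives
$$L=\operatorname{Sym}(M)/(\operatorname{Nm}(\omega)-1).\tag{3.4}$$
This is an equivariant $K$-theoretic form of Bott's quadratic relations [Bo].

### 3.4. The simply connected and adjoint groups

**Theorem 3.5.** *The kernel of $\Psi_A$ on $L_A^{\rm sc}$ is generated by $\mathcal P_A\cap\ker\Psi_A$. This module is zero if $g=1$. Otherwise it is free of rank $\deg g+\deg g_0-1$.*

*Proof.* If $g=1$, then $\Psi_A$ is injective by Theorem 3.4. Assume $g\neq1$ and put $K=M_A\cap\ker\Psi_A$. By Lemma 3.1, $K$ consists of the linear forms on the target of $\chi$ that vanish at $(1,0)$. So it is free of the stated rank. By (2.1), $\mathcal P_A\cap\ker\Psi_A=t_{\varepsilon_1}K$.

Choose $i$ with $x_i=\pm1$ and put $t=t_{\varepsilon_i}$. Then $t^{\pm1}\in M_A$ and $\Psi_A(t)=1$, so $t-t^{-1}\in K$. Each generator $c+m$ in Theorem 3.4 equals $(ct+m)-c(t-1)$. Hence the kernel on $L_A$ is $(K,t-1)$.

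The algebra $L_A$ is $\mathbb Z/2$-graded, with even part $L_A^{\rm sc}$, and $K$ is odd. In $\bar L=L_A/(K)$ we have $t^2=1$ and $\bar L=\bar L^{\rm even}\oplus t\bar L^{\rm even}$. So $\bar L^{\rm even}\to\bar L/(t-1)$ is an isomorphism. The kernel on $L^{\rm sc}_A$ is therefore the even part of $(K)$, which is $t_{\varepsilon_1}K\,L_A^{\rm sc}$. ∎

Evaluating the rank gives the table in the Main Theorem.

**Corollary 3.6** ([BIS, Conjecture 5.9]). *The kernel of the non-equivariant map $K_*(\mathrm{Gr}_{\mathrm{Spin}_{2n}})\to\hat\Lambda_{\mathbb Z}$ is generated by $\mathscr O_{\rho_{n-1}^{+(0)}}-\mathscr O_{\rho_{n-1}^{-(0)}}$.*

*Proof.* Take $A=\mathbb Z$ and $x_i=1$. Then $g=g_0=x-1$, so $\mathcal P_A\cap\ker\Psi_A$ has rank one. It contains the stated difference, because the twin functions agree at $b=0$ [BIS, Theorem 5.6]. A difference of two basis elements is primitive, so it generates this module. ∎

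**Theorem 3.7.** *Let $G$ be of type D and $1/2\in A$. Let $I$ be the kernel on $L_A$.*

1. *If every root of $p$ other than $\pm2$ has even multiplicity, then $\Psi_A(t_\lambda)=1$ for some $\lambda\in\{\pm\frac12\}^n$. The kernel on $L^{\rm ad}_A$ is generated by $I$ and $t_\lambda-1$.*
2. *Otherwise the kernel on $L^{\rm ad}_A$ is generated by $I$.*

*Proof.* In case (1), group the indices with $x_i\ne\pm1$ into pairs $\{i,j\}$ with $x_j=x_i^{\pm1}$. Choose the signs of $\lambda$ so that the two factors of each pair cancel in $\Psi_A(t_\lambda)$. Since $L_A$ surjects onto $L^{\rm ad}_A/(t_\lambda-1)$, the assertion follows.

In case (2), take $\lambda=(\frac12,\dots,\frac12)$. Suppose $\Psi_A(a+t_\lambda b)=0$ with $a,b\in L_A$ and $\Psi_A(b)\ne0$. Restrict to finitely many variables $y_j$, keeping $\Psi_A(b)$ nonzero. By (2.3), $\Psi_A(a)$ and $\Psi_A(b)$ become rational functions. So $\prod_i\Omega(x_i)$ is the square of a rational function.

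But if $z_i\ne\pm2$ is a root of odd multiplicity, this product has odd order along $1+(x_i-1)y_1=0$. This contradiction shows that $b\in I$, and then $a\in I$. ∎

## 4. Arbitrary coefficient rings

### 4.1. The criterion for injectivity

**Theorem 4.1.** *Part (1) of the Main Theorem holds. In type D, $\Psi_A$ is injective on $L_A^{\rm ad}$ if and only if both of the following hold:*

- *$\prod_i(1-x_i^2)$ is a non-zero-divisor in $A$;*
- *for each perfect matching of $\{1,\dots,n\}$, the differences $z_i-z_j$ of matched indices have zero common annihilator in $A$.*

*The second condition is empty for odd $n$.*

*Proof.* Let $L'$ be one of the three algebras. Work over $R'=R$, or over $R'=R[1/2]$ for the adjoint group of type D.

By Theorems 3.4, 3.5 and 3.7, the primes at whose residue field $\Psi$ is not injective form a closed set $V(\mathfrak d)$. For $L^{\rm sc}$ we may take $\mathfrak d=(d_+d_-)$, and for $L$ we may take $\mathfrak d=(\prod_i(1-x_i^2))$. For $L^{\rm ad}$ in type D, multiply the latter ideal by the ideals of differences attached to the matchings. We must show that $\Psi_A$ is injective exactly when $\operatorname{Ann}_A(\mathfrak d)=0$.

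Suppose $\operatorname{Ann}_A(\mathfrak d)=0$. Then $A$ embeds in $\prod_cA[1/c]$, where $c$ runs over generators of $\mathfrak d$. Let $L''$ be the $R'$-span of finitely many Schubert classes of $L'$. The coefficients of $\Psi$ are linear forms on $L''$. They span the dual of $L''$ at every residue field of $R'[1/c]$. By Nakayama's lemma they span it over $R'[1/c]$. So the Schubert coordinates of an element of $\ker\Psi_A$ vanish in every $A[1/c]$, and hence in $A$.

Conversely, suppose $\mathfrak da=0$ with $0\neq a\in A$. An associated prime $\mathfrak p$ of $R'a$ contains $\mathfrak d$ and gives an embedding of modules $R'/\mathfrak p\subset A$. Clearing denominators shows that $\Psi_{R'/\mathfrak p}$ has a nonzero kernel. Since $L'$ is free, this kernel embeds in $\ker\Psi_A$. ∎

### 4.2. The kernel when $2$ is invertible

**Theorem 4.2.** *Part (3) of the Main Theorem holds.*

*Proof.* We find formal coordinates in which $\Psi$ is diagonal. Extend scalars to $R'=R[1/2]$. Since $\operatorname{Tr}E\subset C$, we have $E=C\oplus E^-$, where $E^-$ is the anti-invariant part.

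By partial fractions, $E$ is spanned over $R'$ by $R'[x^{\pm1}]\mathbf 1$ and the elements $P(\zeta)/(x-\zeta)$, where $\zeta$ runs over the roots of $\gamma$. For $\zeta=\pm1$,
$$\frac1{x-\zeta}-\frac1{\bar x-\zeta}=\frac{\zeta\Delta}{z-2\zeta}.$$
Put $v_\pm=(p(z)-p(\pm2))/(z\mp2)$. Modulo $p$ we have $v_\pm=-p(\pm2)/(z\mp2)$, and $p(\pm2)$ is a unit multiple of $P(\pm1)^2$. It follows that
$$E^-=\Delta C+R'\,\Delta v_+/d_++R'\,\Delta v_-/d_- .$$

The polynomials $v_\pm$ are monic of degree $n-1$, and $v_+-v_-$ has leading term $4z^{n-2}$. Hence
$$(v_1,\dots,v_n)=(v_+,v_-,1,z,\dots,z^{n-3})$$
is a basis of $C$. With $(d_1,\dots,d_n)=(d_+,d_-,1,\dots,1)$, the elements $\Delta v_j/d_j$ form a basis of $E^-$. Define $\xi_j\in M[1/2]$ and $V_j\in\hat\Lambda_{R'}$ by
$$\frac{\omega-\bar\omega}2=\sum_j\xi_j\frac{\Delta v_j}{d_j},\qquad\frac{\Omega-\bar\Omega}{2\Delta}\equiv\sum_jV_jv_j\pmod p .$$
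By (2.3),
$$\Psi(\xi_j)=d_jV_j.\tag{4.1}$$

The linear form $v\mapsto\sum_i(z_i\pm2)v(z_i)/p'(z_i)$ extracts the coefficient of $z^{n-1}$ in $(z\pm2)v$ modulo $p$. It sends $v_\pm$ to $\pm4$ and kills the other basis elements. Applying it to $(\omega-\bar\omega)/2\Delta$ shows that $\xi_1,\xi_2$ are the elements $\xi_+,\xi_-$ of (1.1).

Write $\omega=\omega^++\omega^-$ according to $E=C\oplus E^-$. The relations (3.4) read $(\omega^+)^2=1-\operatorname{Nm}(\omega^-)$. Their Jacobian in $\omega^+$ at $\omega=\mathbf 1$ is multiplication by $2$. So the completion of $L_A$ at $\omega=\mathbf 1$ is $A[[\xi_1,\dots,\xi_n]]$.

In type D we have $L_A^{\rm ad}=L_A[\tau]/(\tau^2-t_{(1,\dots,1)})$ with $\tau\equiv1\pmod{\mathfrak m}$. So $L^{\rm ad}_A$ has the same completion. The map $\Psi_A$ factors through this completion.

Now restrict to $y_1,\dots,y_n$. The part of $(\Omega-\bar\Omega)/2\Delta$ that is linear in $e_1,\dots,e_n$ is
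$$\sum_{r=1}^ne_r\,\frac{(x-1)^r-(\bar x-1)^r}{\Delta}.$$
The coefficient of $e_r$ is monic of degree $r-1$ in $z$. So $V_1,\dots,V_n$ are formal coordinates on $A[[e_1,\dots,e_n]]$.

By (4.1), a series $\sum_mc_m\xi^m$ therefore maps to zero exactly when $c_md_+^{m_1}d_-^{m_2}=0$ for all $m$. An element of $L^{\rm ad}_A$ has such an expansion exactly when it lies in $\mathfrak K+\mathfrak m^r$ for every $r$. ∎

**Example 4.3.** Take $A=\mathbb Q[c]/(c^m)$, with $x_n=-1+c$ and $x_i=i+1$ for $i<n$. All $1-e^\alpha$ are units, so $L_A=A[\mathbb Z^n]$. Since $c$ divides $\Omega(x_n)-1$, the kernel on $L^{\rm sc}_A$ contains $(t_{2\varepsilon_n}-1)^m$. This element is nonzero modulo $c$.

Here $d_+$ is a unit and $d_-$ is a unit multiple of $c$. Modulo $c$, the element $\xi_-$ is a unit multiple of $t_{2\varepsilon_n}-1$. By Theorem 4.2, every element of the kernel on $L^{\rm sc}_A$ is divisible by $(t_{\varepsilon_n}-1)^m$ modulo $c$.

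A polynomial of degree less than $m/2$ in the Pieri classes involves only powers $t_{\varepsilon_n}^j$ with $|j|<m/2$. If it lies in the kernel, it must vanish modulo $c$. So the relations of degree less than $m/2$ do not generate the kernel.

## 5. Expansion in type $\mathrm D_\infty$ functions

We now add loop rotation and interpret $\Psi$ as a push-forward to an orthogonal Grassmannian.

Let $\hat T$ be the product of the maximal torus of $\mathrm{SO}_N$ and $\mathbb C^\times$, with $R(\hat T)=R[q^{\pm1/2}]$ and $q=e^\delta$. In the definition of $D_0$, take $\alpha_0=\delta-\theta$ and
$$s_0f=\Omega(q^{-1/2}x_1)\,\Omega(q^{-1/2}x_2)\;f\big|_{x_1\mapsto q/x_2,\ x_2\mapsto q/x_1}.$$
For $w\in W^0_{\rm af}$ put $\widetilde{gx}^{(n)}_w(y|b;q)=D_w(1)$, using any reduced word. At $q^{1/2}=1$ this is the function of [BIS].

List the weights of $V=\mathbb C^N$ as $a_1,\dots,a_n,0,-a_n,\dots,-a_1$, omitting $0$ in type D. For $1\le j\le N$ and $k\geq0$, let $a'_{j+kN}$ be the $j$th weight minus $(k+\frac12)\delta$. Put $b'_j=1-e^{-a'_j}$. Define
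$$\beta_0=\delta-2a_1,\qquad\beta_i=a_i-a_{i+1}\quad(0<i<n),$$
and let $\beta_n=a_n$ in type B and $\beta_n=2a_n$ in type D.

For a strict partition $\lambda$, put $\widetilde{gd}_\lambda=\sum_{\nu\subset\lambda}gd_\nu$. By [BIS, Proposition 6.2], this equals $D_{w_\lambda}(1)$ for the operators of type $\mathrm D_\infty$.

**Theorem 5.1.** *The map $\mathscr O_w\mapsto\widetilde{gx}^{(n)}_w(y|b;q)$ embeds the $R(\hat T)$-module $K_*^{\hat T}(\mathrm{Gr}_{\mathrm{Spin}_N})$ in $\hat\Lambda_{R(\hat T)}$. For every $w\in W^0_{\rm af}$ there is a finite expansion*
$$\widetilde{gx}^{(n)}_w(y|b;q)=\sum_\lambda c_{w\lambda}\,\widetilde{gd}_\lambda(y|b'),$$
*in which*
$$(-1)^{\ell(w)-|\lambda|}c_{w\lambda}\in\mathbb Z_{\ge0}[e^{\beta_0}-1,\dots,e^{\beta_n}-1].$$

We use two known results. To match the operators $D_i$, we let $e^\nu$ denote the class of the representation of weight $-\nu$.

**(a)** Schubert varieties of finite or affine type have rational singularities [Ku, Theorem 8.2.2]. In the fixed-point basis, the class of the structure sheaf of $X_w$ is $D_w$ applied to the class of the base point [KK].

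**(b)** ([AGM, Theorem 4.1 and Corollary 5.1].) Let $S$ be a subtorus of the maximal torus of an adjoint group $G'$, and let $\{\beta_i\}$ be a basis of its character lattice. Assume that each simple root restricts to a nonnegative integer combination of the $\beta_i$, and that each $\beta_i$ is such a restriction. Let $Y\subset G'/P'$ be an irreducible $S$-stable subvariety with rational singularities, and expand $[\mathscr O_Y]=\sum_v c_v[\mathscr O_{X_v}]$ in $K_S(G'/P')$. Then $(-1)^{\dim Y-\ell(v)}c_v\in\mathbb Z_{\geq0}[e^{\beta_i}-1]$.

*Proof of Theorem 5.1.* Give $V((t))$ the symmetric form $\operatorname{Res}(u,v)\,dt$. Let $\mathbb C^\times$ act on $t^kV$ with weight $(k+\frac12)\delta$. Then $\hat T$ preserves the form, and $\mathcal L_0=V[[t]]$ is maximal isotropic.

For large $m\ge2$, the lattice description of the affine Grassmannian gives an equivariant closed embedding of $X_w$ in $OG$; see [Zh, §1.2]. Here $OG$ is the component through $\mathcal L_0$ of the variety of maximal isotropic subspaces of $t^{-m}\mathcal L_0/t^m\mathcal L_0$.

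The weights of $t^{-m}\mathcal L_0/\mathcal L_0$ are $a'_1,\dots,a'_{mN}$. Regard them also as coordinates on the maximal torus $T'$ of $\mathrm{SO}_{2mN}$. Take the simple roots $-a'_1-a'_2$ and $a'_j-a'_{j+1}$, as in type $\mathrm D_\infty$. The corresponding Borel subgroup fixes $\mathcal L_0$. Let $Y_\lambda\subset OG$ be its Schubert varieties, and write
$$[\mathscr O_{X_w}]=\sum_\lambda c_{w\lambda}[\mathscr O_{Y_\lambda}]\quad\text{in }K_{\hat T}(OG).\tag{5.1}$$

On $\hat T$, the root $-a'_1-a'_2$ restricts to $\beta_0+\beta_1$. Each other simple root restricts to some $\beta_i$, and every $\beta_i$ occurs. Apply (a) and (b) to the image of $\hat T$ in the adjoint torus. This gives the asserted signs.

It remains to convert (5.1) into an identity of functions. For a fixed point $\mathcal L$ of either space, put $\eta(\mathcal L)=\prod_\nu\Omega(e^\nu)$, where $\nu$ runs over the weights of $\mathcal L/(\mathcal L\cap\mathcal L_0)$. This quotient is dual to $\mathcal L_0/(\mathcal L\cap\mathcal L_0)$, and $\Omega(e^{-\nu})=\Omega(e^\nu)^{-1}$. So $\eta(\mathcal L)^2$ is the analogous product over the virtual representation $\mathcal L-\mathcal L_0$.

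Now $s_i\mathcal L-\mathcal L_0=(s_i\mathcal L_0-\mathcal L_0)+s_i(\mathcal L-\mathcal L_0)$. Taking square roots with constant term $1$ gives
$$\eta(s_i\mathcal L)=\eta(s_i\mathcal L_0)\cdot{}^{s_i}\eta(\mathcal L),$$
where the superscript denotes the action on coefficients. The factor $\eta(s_i\mathcal L_0)$ is $1$ for $i\ne0$ and is $\Omega(e^{a'_1})\Omega(e^{a'_2})$ for $i=0$.

Hence, in both spaces, the linear extension of $\eta$ commutes with the $D_i$. By (a), it sends $[\mathscr O_{X_w}]$ to $\widetilde{gx}^{(n)}_w(y|b;q)$ and $[\mathscr O_{Y_\lambda}]$ to $\widetilde{gd}_\lambda(y|b')$.

The functions $\widetilde{gd}_\lambda$ have coefficients in $R(T')$, so the map for $OG$ specializes to $K_{\hat T}(OG)$. There it agrees with the map for $X_w$ on the classes of fixed points. These classes span $K^{\hat T}_*(X_w)$ over the fraction field. Applying $\eta$ to (5.1) therefore gives the expansion.

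Finally, divide a nontrivial linear relation among the functions by the largest power of $q^{1/2}-1$ dividing its coefficients. Setting $q^{1/2}=1$ then contradicts Theorem 3.5 for $A=R$. So the map is injective. ∎

**Corollary 5.2** ([BIS, Conjecture C.1]). *For every $w\in W_{\rm af}^0$ in types B and D, there are integers $a_{w\lambda}\ge0$ such that*
$$\widetilde{gx}^{(n)}_w(y)=\sum_{|\lambda|\le\ell(w)}(-1)^{\ell(w)-|\lambda|}a_{w\lambda}\,\widetilde{gd}_\lambda(y).$$

*Proof.* Set $x_i=q^{1/2}=1$. In ordinary $K$-theory, the class of a subvariety of dimension $\ell(w)$ involves only Schubert varieties of dimension at most $\ell(w)$. ∎

**Example 5.3.** In type $\mathrm B_3$,
$$\widetilde{gq}^{(3)}_{s_3s_2s_0}=(1-x_3^2)\,\widetilde{gd}_{(4)}+x_3(1+x_3)\,\widetilde{gd}_{(3)}-x_3\,\widetilde{gd}_{(2)}.$$
Its non-equivariant limit is $2\widetilde{gd}_{(3)}-\widetilde{gd}_{(2)}$, in agreement with the table in [BIS, Appendix C].

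## Appendix A. Equivariant homology and relation to Pon's conjecture

In homology $R=\mathbb Z[a_1,\dots,a_n]$. The description in §2.1 holds with $T_i$ replaced by $A_i=\alpha_i^{-1}(1-s_i)$, and with $\mathsf f=\prod_j(1+xy_j)$ and $\bar x=-x$; see [IIS] and [BIS, Appendix B].

**Theorem A.1.** *Let $A$ be a domain over $R$ of characteristic different from $2$. The map $\Psi_A$ is injective on the homology of $\mathrm{Gr}_{\mathrm{Spin}_N}$ with coefficients in $A$, unless $N$ is even and some $a_i$ vanishes in $A$. In that case $\mathcal P_A\cap\ker\Psi_A$ is free of rank one and generates the kernel.*

*Proof.* We follow §§2–3 with
$$z=x^2,\qquad\Delta=2x,\qquad P=\prod_i(x-a_i),\qquad p=\prod_i(z-a_i^2).$$
Take $\gamma=2$ in type B and $\gamma=2x$ in type D. The points $x_i^{\pm1}$ become $\pm a_i$. The computations that change are as follows.

*Proposition 2.2.* We have $A_nP=-2\prod_{i<n}(x-a_i)$ in type B and $A_nP=-2x\prod_{i<n-1}(x-a_i)$ in type D. Both lie in $(\gamma)$. The value $\Pi(-a_i)$ is $\pm\prod_{j\ne i}(a_i+a_j)$, multiplied by $a_i$ in type B. So the triangular matrix has diagonal entries $\pm1$.

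*Lemma 3.1.* Here $g=\gcd(x,P)$, with $g_0=1$ in type B and $g_0=g$ in type D. Thus $g/g_0\in\{1,x\}$, $\gcd(\Delta,\mu)=g$ and $\gcd(\Delta^2,p)=\pm g\bar g$. The coefficient of $y_1^{j+1}$ in $\Omega$ is $\Delta x^j$.

*Lemma 3.2.* In (3.2), $z^2-4$ becomes $\Delta^2=4z$. Linear polynomials are norms because $(x-c)(-x-c)=c^2-z$. If $g=x$ and $f\bar f\equiv1\pmod z$, then $f(0)=\pm1$, so a change of sign gives $f\equiv1\pmod g$.

*Lemma 3.3.* If $g/g_0=x$, take $h'=h+cxp_1$. Then
$$r(h')=r(h)+cp_1-cp_1\operatorname{Tr}(x\bar h)+c^2zp_1^2\equiv r(h)+cp_1\pmod{zp_1},$$
and we choose $c=-(r(h)/p_1)|_{z=0}$. The element $f=1+(x+s)h$ is unchanged.

*Theorems 3.4 and 3.5.* Use $f_c=\sum_jc_jx^j$, and take $t=t_{\varepsilon_i}$ with $a_i=0$. When $g=x$, the rank $\deg g+\deg g_0-1$ is $0$ in type B and $1$ in type D. ∎

**Corollary A.2** ([BIS, Conjecture B.9]). *Let $J$ be the ideal generated by the difference of the twin Pieri classes. Then $\Psi_{\mathbb Z}$ induces an isomorphism*
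$$H_*(\mathrm{Gr}_{\mathrm{Spin}_{2n}})/J\ \cong\ \mathbb Z[Q_1,\dots,Q_{n-1},2Q_n,\dots,2Q_{2n-2}],$$
*where the $Q_i$ are Schur's $Q$-functions.*

*Proof.* By [BIS, Corollary B.7], the Pieri classes map to the listed generators, and both twins map to $Q_{n-1}$. Their difference is primitive, so the kernel is $J$ by Theorem A.1. Since $\Psi_{\mathbb Z}(t_{\varepsilon_1})=1$, Lemma 2.1 and (2.1) show that the image is generated by the images of the Pieri classes. ∎

This is also the description of the quotient ring predicted in [Po, Conjecture 2.8]. We do not address the part of that conjecture concerning affine Stanley functions.
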